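\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\e{\epsilon}
\def\R{{\bf R}}
\def\M{{\bf M}}
\def\HH{{\bf H}}
\def\pa{\partial}
\def\nb{\nabla}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[The optimal Li-Yau bound on compact manifolds]{The asymptotically optimal Li-Yau bound on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi(\kappa,D,t)$ be the smallest number such that
$$
\frac{|\nabla u|^2}{u^2}-\frac{\pa_t u}{u}\le \Phi(\kappa,D,t)
$$
for all positive solutions of the heat equation on all closed $n$-manifolds with $Ric\ge-(n-1)\kappa^2$ and diameter at most $D$. Qi S. Zhang gave an upper bound for $\Phi$ and asked for its sharp form. We find an elementary function $\Psi$ such that $\Phi/\Psi\to1$ as $\lambda t\to0$, uniformly in $\kappa$ and $D$, where $\lambda$ is the optimal lower bound for the spectral gap. For all values of the parameters, $\Phi$ is comparable to $\Psi e^{-2\lambda t}+\lambda e^{-\lambda t}$, with constants depending only on $n$. In particular, $2t\Phi$ tends as $t\to0$ to the constant $1+(n-1)\kappa D\coth\kappa D$ of the Laplacian comparison theorem.
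\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be a positive solution of $\pa_tu=\Delta u$ on a complete $n$-dimensional manifold $\M$ with $Ric\ge-K$, $K\ge0$. The gradient bound of Li and Yau \cite{LY}, with the constant of Davies \cite[Section 5.3]{Dav}, reads
\be\label{LY}
\frac{|\nb u|^2}{u^2}-\alpha\frac{\pa_tu}{u}\le\frac{n\alpha^2K}{4(\alpha-1)}+\frac{n\alpha^2}{2t},\qquad \alpha>1,\ t>0 .
\ee
For $K=0$ one may take $\alpha=1$, and the result is optimal. The problem of finding a sharp bound for $K>0$ is raised in \cite[Problem 10.5]{CLN}. Refinements of \eqref{LY} can be found in \cite{Ha}, \cite{BQ1} and \cite{LX}; all of these follow from the inequality of Bakry, Bolley and Gentil \cite{BBG}. Hyperbolic spaces are treated in \cite{YZ}.

Zhang \cite{Z} showed that $\alpha=1$ is admissible on a closed manifold of diameter at most $D$:
\be\label{Zh}
-t\Delta\ln u\le\frac n2+\sqrt{2nK(1+Kt)(1+t)}\,D+\sqrt{K(1+Kt)(C_1+C_2K)t}.
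\ee
He asked for a sharp form of the right hand side, and expected it to be $o(t)$ for large $t$. Song, Wu and Zhu \cite{SWZ} reproved \eqref{Zh} by the maximum principle. Recently Goffi and Pediconi \cite{GP} obtained the solution-dependent bound $-\Delta\ln u\le\frac n{2t}+2K\ln(\sup u(\cdot,0)/u)$. To our knowledge Zhang's question has remained open. Here we answer it up to a factor $1+o(1)$ at all times short of the relaxation time, and up to dimensional constants at all times.

Fix $n\ge2$ and write $m=n-1$ and $K=m\kappa^2$ with $\kappa>0$. The best possible bound is
\[
\Phi(\kappa,D,t)=\sup\Big(\frac{|\nb u|^2}{u^2}-\frac{\pa_tu}{u}\Big)(x,t)=\sup\,(-\Delta\ln u)(x,t).
\]
The supremum is over all closed connected $n$-manifolds $\M$ with $Ric\ge-K$ and diameter at most $D$, all positive solutions $u$ on $\M\times(0,\infty)$, and all $x\in\M$. Let $\lambda=\lambda(\kappa,D)$ be the first nonzero eigenvalue of
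\be\label{model}
\phi''+m\kappa\tanh(\kappa r)\,\phi'=-\lambda\phi,\qquad \phi'(\pm D/2)=0 .
\ee
Every such $\M$ satisfies $\lambda_1(\M)\ge\lambda$ (\cite{Kr}, \cite{BQ2}). Put
\be\label{Psi}
\Psi=\frac{1+m\kappa D(\coth\kappa D-1)}{2t}+\frac{m\kappa}2\Big(m\kappa+\sqrt{m^2\kappa^2+4W}\Big),
\ee
where
\[
W=\frac14\Big(\frac Dt+m\kappa\Big)^2\ \text{ if } t\le\frac D{m\kappa},\qquad
W=\frac{m\kappa D}t\ \text{ if } t\ge\frac D{m\kappa}.
\]
We write $a\asymp b$ if $a/b$ lies between two positive constants depending only on $n$. For instance, $\Psi\asymp(1+\kappa D)/t+\kappa^2$.

\begin{theorem}\label{main}
Let $n\ge2$. The following hold for all $\kappa,D,t>0$.

(a) For every $\e>0$ there is $c(n,\e)>0$ such that
\[
(1-\e)\Psi\le\Phi\le(1+\e)\Psi\qquad\text{whenever }\lambda t\le c(n,\e).
\]

(b) Without any restriction on $t$,
\[
\Phi\asymp\Big(\frac{1+\kappa D}t+\kappa^2\Big)e^{-2\lambda t}+\lambda e^{-\lambda t}.
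\]

(c) There is a dimensional constant $C$ such that
\[
\Phi\le\frac{1+(n-1)\kappa D\coth\kappa D}{2t}+C\kappa^2\ln\Big(2+\frac{D^2}{(1+\kappa D)t}\Big).
\]
\end{theorem}

\begin{remark}
By (a), $t\Phi\to\frac12(1+m\kappa D\coth\kappa D)$ as $t\to0$, so the leading term in (c) cannot be improved. The corresponding constant in \eqref{Zh} is $\frac n2+\sqrt{2nm}\,\kappa D$. Part (b) replaces the expected $o(t)$ by exponential decay at the optimal rate. We shall see that
\be\label{lam}
\lambda\asymp(\kappa^2+D^{-2})e^{-m\kappa D/2},
\ee
so (b) also gives $\sup_t t\Phi\asymp e^{m\kappa D/2}$.

When $\kappa D$ is large, (a) covers exponentially long times, and $\Phi$ is asymptotic to $m^2\kappa^2$ for $D/\kappa\ll t\ll1/\lambda$. It is natural to guess that the sum $\frac1{2t}(1+m\kappa D\coth\kappa D)+m^2\kappa^2$ of the two limiting expressions bounds $\Phi$. Part (a) shows that this is false in every dimension: take $t=D/(m\kappa)$ and let $\kappa D\to\infty$.
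\end{remark}

Let us describe the proof. We average Bochner's formula against the product of $u$ and a backward heat kernel. This is the semigroup method of \cite{BL} and \cite{BBG}; see also \cite{CCG} and \cite{GP}. In its usual form it treats all directions alike, and so produces $\sqrt{nK}$ where $\sqrt{(n-1)K}$ is correct. We single out the direction of $\nb u$ by means of time derivatives. For short times we use a second Riccati inequality, for $\pa_t^2\ln u$. For long times we split $u$ into positive solutions which are almost eigenfunctions of $\pa_t$. Most of the lower bounds come from thin warped products, as in the eigenvalue problem (cf. \cite{AC}). For $t\asymp D/\kappa$ we use instead a wheel with a flat rim and hyperbolic spokes.

\section{Proof of the theorem}

Unless stated otherwise, $c$ and $C$ are positive dimensional constants. We denote by $G(x,t,z)$ the heat kernel and by $P_t$ the heat semigroup. The theorem is invariant under scaling, and a shift of time shows that $\Phi$ is nonincreasing in $t$. The function $\xi(r)=r\coth r$ is convex on $[0,\infty)$, with $\xi(0)=1$ and $0\le\xi'(r)\le\min(1,2r/3)$. We set
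\[
A=1+m\,\xi(\kappa D),\qquad \Gamma=1+\kappa D,\qquad \delta^2=\Gamma t/D^2 .
\]
Integrating \eqref{LY} with $\alpha=2$ along a geodesic gives the Harnack inequality
\be\label{har}
\ln\frac{u(z,s)}{u(z',s')}\le n\ln\frac{s'}s+\frac{d^2(z,z')}{2(s'-s)}+\frac{nK}2(s'-s),\qquad s<s'.
\ee
We also use the standard estimates (see \cite{BGL})
\be\label{BE}
|\nb P_s\phi|\le e^{Ks}P_s|\nb\phi|,\qquad |\nb P_s\phi|^2\le\Big(\frac1{2s}+K\Big)\sup\phi^2 .
\ee

Let $\phi_1$ be the odd increasing solution of \eqref{model} with $\phi_1(D/2)=1$. The function $\phi_1'(r)\cosh^m\kappa r=\lambda\int_r^{D/2}\phi_1(\rho)\cosh^m(\kappa\rho)\,d\rho$ decreases on $[0,D/2]$. Hence
\be\label{phi1}
\phi_1'(r)\le\phi_1'(0)\cosh^{-m}\kappa r,\qquad \phi_1'(0)\ge c(\kappa+D^{-1}).
\ee
For $\kappa D\ge4$, the same formula at $r=0$ now gives the lower bound in \eqref{lam}, and the test function $\max(-1,\min(\kappa r,1))$ gives the upper bound. For $\kappa D\le4$, \eqref{lam} holds because the weight $\cosh^m\kappa r$ is comparable to $1$.

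The upper bounds are proved in Steps 1--4 and the lower bounds in Steps 5 and 6.

\medskip
\noindent{\bf Step 1. Averages and a rough bound.}
For a positive solution $u=u(z,s)$ write
\[
f=\ln u,\quad p=|\nb f|,\quad w=\pa_sf,\quad Y=-\Delta f=p^2-w,\quad L=\pa_s-\Delta-2\nb f\cdot\nb .
\]
Then $(\pa_s-\Delta)(u\phi)=uL\phi$. Differentiation and Bochner's formula give
\be\label{boch}
Lf=-p^2,\quad Lw=0,\quad L\pa_sw=2|\nb w|^2,\quad LY=Lp^2\le-2|\nb^2f|^2+2Kp^2 .
\ee

Fix $(x,t)$. For $0<s<t$ put $\tilde f=\ln G(x,t-s,\cdot)$, $\tilde w=-\pa_s\tilde f$, $v=\nb\tilde f-\nb f$, and
\[
\av\phi=\frac1{u(x,t)}\int_\M\phi\,e^{f+\tilde f}dz,\qquad \|\phi\|^2=\av{|\phi|^2}.
\]
This is an average with respect to a probability measure which tends to the point mass at $x$ as $s\to t$. Differentiating and integrating by parts, we obtain
\be\label{dds}
\frac d{ds}\av\phi=\av{L\phi}=\av{\pa_s\phi+v\cdot\nb\phi},\qquad \av{v\cdot\nb\phi}=\av{\phi\,(w-\tilde w)} .
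\ee
Each formula has a counterpart in which $f$ and $\tilde f$ are exchanged and time is reversed. By \eqref{boch} and \eqref{dds}, $\av w=\av{\tilde w}=w_0:=w(x,t)$ for all $s$.

Let $y=\av Y=\av{p^2}-w_0$ and $\tilde y=\av{-\Delta\tilde f}=\|\nb\tilde f\|^2-w_0$. Integration by parts gives $y=\av{\nb f\cdot\nb(f+\tilde f)}$. Thus $\av{\nb f\cdot\nb\tilde f}=-w_0$, and
\be\label{ids}
\|\nb(f+\tilde f)\|^2=y+\tilde y,\quad \|v\|^2=4w_0+y+\tilde y,\quad \av{\nb f\cdot v}=-2w_0-y .
\ee
In particular
\[
\frac d{ds}\av{\tilde f-f}=\|\nb\tilde f\|^2+\|\nb f\|^2=2w_0+y+\tilde y\ge2w_0 .
\]
Let $\Omega(s,s')$ be the supremum of the left side of \eqref{har} over all $z,z'$ and all positive solutions on $\M$. Integrating over $[s,t-s]$, we find
\be\label{w0}
w_0\le\frac{\Omega(s,t-s)}{t-2s},\qquad 0<s<t/2 .
\ee

As in \cite{BBG}, \eqref{boch} gives $y'\le-\frac2ny^2+2K(y+w_0)$. Thus $y'\le-\frac2n[(y-\frac{nK}2)^2-\rho^2]$, where $\rho^2=nKw_0^++n^2K^2/4$. By ODE comparison, $y\le\frac{nK}2+\rho\coth(2\rho s/n)$. Since $2\rho/n\le2\kappa\sqrt{w_0^+}+K$, we get
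\be\label{ric}
y(s)\le nK+\frac n{2s}\,\xi\Big(2\kappa s\sqrt{w_0^+}\Big).
\ee
The same bound holds for $\tilde y(t-s)$. Now use \eqref{har} in \eqref{w0} with $s=t/3$, and let $s\to t$ in \eqref{ric}. At every point $(x,t)$ we obtain
\be\label{rough}
w^++p^2\le C\Big(\frac{D^2}{t^2}+\frac1t+\kappa^2\Big),\qquad Y\le C\Big(\frac\Gamma t+\kappa^2\Big).
\ee

\medskip
\noindent{\bf Step 2. Proof of (c).}
Suppose first that $\delta\ge1/2$. If $\kappa D\ge1$ or $\kappa^2t\ge1$, then $Y\le C\kappa^2$ by \eqref{rough}. Otherwise $tw_0\le C$, and \eqref{ric} gives $Y\le\frac n{2t}+C\kappa^2$.

Now let $\delta\le1/2$, scale so that $t=1$, and put $\ell=\ln(1/\delta)$. Then $\kappa^2\le\delta^2\Gamma$ and $\Gamma=\delta^2D^2$. So \eqref{rough} gives $p\le CD/s$ and $Y\le C\Gamma/s$ for $s\le1$. Integrating the latter along a geodesic,
\be\label{har2}
\ln\frac{u(z,s)}{u(z',s')}\le\frac{d^2(z,z')}{4(s'-s)}+C\Gamma\ln\frac{s'}s,\qquad s<s'\le t.
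\ee
Hence \eqref{w0} with $s=\delta^2$ yields
\be\label{w1}
w_0\le D^2/4+C\Gamma\ell\le CD^2 .
\ee
If $w_0\le D^2/16$, then \eqref{ric}, the convexity of $\xi$ and $n\le2m$ give $Y(x,1)\le nK+\frac n2\xi(\kappa D/2)\le nK+A/2$. So we may assume that $w_0\asymp D^2$, and also that $Y(x,1)\ge0$. Put
\[
b=2\kappa\sqrt{w_0}\asymp\kappa D,\qquad \theta(s)=\frac1s+\frac1{1-s}+b,\qquad \e=D^{-2}\le\frac14 .
\]
By \eqref{ric}, $y\le C(s^{-1}+b)$ and $y+\tilde y\le C\theta$. Since $p(x,1)\ge\sqrt{w_0}$, \eqref{BE} gives $\av p\ge e^{-K(1-s)}\sqrt{w_0}$. Therefore
\be\label{conc}
0\le\|p-\sqrt{w_0}\|^2\le y+\tfrac m2b^2(1-s).
\ee

Next consider $q=-\av{\pa_sw}=\av{v\cdot\nb w}$ and its counterpart $\tilde q=-\av{v\cdot\nb\tilde w}$. By \eqref{boch} and the Cauchy-Schwarz inequality,
\[
q'=-2\|\nb w\|^2\le-2q^2/\|v\|^2 .
\]
Consequently, for $0<s_0<s$,
\[
q(s)\le\Big(\int_{s_0}^s\frac{2\,d\sigma}{\|v\|^2}\Big)^{-1}\le\frac1{2(s-s_0)^2}\int_{s_0}^s(4w_0+C\theta)\,d\sigma .
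\]
Let $s\in[\e,1-\e]$. The choice $s_0=s/2$ gives $q\le Cw_0/s$, and symmetrically $\tilde q\le Cw_0/(1-s)$. We also take $s_0=\e/2$, and note that $\ln D+b\le C\Gamma\ell$. With \eqref{dds}, these two choices give
\be\label{q}
\|w-\tilde w\|^2=q+\tilde q\le Cw_0\theta,\qquad q\le\frac{2w_0}s+\frac{C\Gamma\ell}{s^2}.
\ee

We now compare $\nb^2f$ with a model. Let $e=\nb f/p$; where $p=0$, make any measurable choice of a unit vector $e$. Define
\[
\alpha=\frac1{2s},\quad \beta=\frac b2\coth bs,\quad \gamma=\beta-\alpha,\quad B=\beta g-\gamma\,e\otimes e,\quad E=\nb^2f+B .
\]
We have $0\le\gamma\le\min(b/2,b^2/6)$, so $\gamma^2\le\kappa^2w_0$ and $\gamma\le C\kappa^2w_0/\Gamma$. The function $\bar y=\operatorname{tr}B=\alpha+m\beta$ solves $\bar y'=-2|B|^2+2Kw_0$, and $Y=\bar y-\operatorname{tr}E$. Expanding $|\nb^2f|^2=|E-B|^2$ in \eqref{boch}, we obtain
\be\label{ode}
(y-\bar y)'+4\beta(y-\bar y)\le\mathcal E+2Ky,\qquad \mathcal E:=-4\gamma\av{E(e,e)}-2\|E\|^2 .
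\ee
Clearly $\mathcal E\le2\gamma^2\le b^2/2$.

To do better on $[\e,1-\e]$, apply $\av{v\cdot\nb(\cdot)}$ to $p^2=w+Y$. By \eqref{dds},
\[
2\av{\nb^2f(\nb f,v)}=q-\av{(w-\tilde w)\operatorname{tr}E}.
\]
On the left we insert $B(\nb f,v)=\alpha\nb f\cdot v$ and $v=-2\nb f+\nb(f+\tilde f)$, and use \eqref{ids}. The result is the identity
\[
\begin{aligned}
-4w_0\av{E(e,e)}={}&q-\frac{2w_0+y}s+4\av{(p^2-w_0)E(e,e)}\\
&-2\av{E(\nb f,\nb(f+\tilde f))}-\av{(w-\tilde w)\operatorname{tr}E}.
\end{aligned}
\]
By \eqref{conc} and \eqref{q}, $q-(2w_0+y)/s\le Cs^{-2}(\Gamma\ell+b^2(1-s))$. By \eqref{ids}, \eqref{conc}, \eqref{q} and $p\le C\sqrt{w_0}/s$, the last three terms are at most
\[
Cs^{-1}\sqrt{w_0}\,\big(\theta+b^2(1-s)\big)^{1/2}\|E\| .
\]
We multiply by $\gamma/w_0$ and absorb $\|E\|$ into the term $-2\|E\|^2$. This gives
\[
\mathcal E\le C\kappa^2s^{-2}\big(\ell+\theta+b^2(1-s)\big)\qquad\text{on }[\e,1-\e].
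\]

The integrating factor of \eqref{ode} is $\sinh^2(bs)/\sinh^2b\le4s^2e^{-b(1-s)}$. Since $\e(1+b)\asymp\delta^2$,
\[
\int_\e^{1-\e}e^{-b(1-s)}\big(\ell+\theta+b^2(1-s)\big)\,ds\le C\ell .
\]
The two end intervals contribute at most $\e b^2\le C\kappa^2$. The term $2Ky\le C\kappa^2(s^{-1}+b)$ contributes at most $C\kappa^2$, and there is no positive boundary term at $s=0$. Hence
\[
Y(x,1)\le\tfrac12\big(1+m\xi(b)\big)+C\kappa^2\ell .
\]
Finally, $b\le\kappa D+C\kappa\Gamma\ell/D$ by \eqref{w1}, while $\xi'\le C\kappa D/\Gamma$ on $[0,b]$. So $\xi(b)\le\xi(\kappa D)+C\kappa^2\ell$, and (c) follows.

\medskip
\noindent{\bf Step 3. The upper bound for $t\asymp D/\kappa$.}
In this step $\kappa=1$. Then $W=W(\tau)$ depends only on $\tau=t/D$. For $V\ge0$ let $Z(V)=\frac m2(m+\sqrt{m^2+4V})$, the positive root of $Z^2=m^2(Z+V)$. We prove that, for each $\tau>0$,
\be\label{up}
\limsup_{D\to\infty}\Phi(1,D,\tau D)\le Z(W(\tau)).
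\ee
The main point is a parabolic version of the sharp elliptic gradient estimate of \cite{LW}. The use of Bernstein's theorem in its proof is borrowed from the theory of ancient solutions \cite{LZ}.

\begin{lemma}\label{long}
Given $V\ge0$ and $\eta>0$, there is $T=T(n,V,\eta)$ with the following property. If $\M$ is closed, $Ric\ge-m$, and $u$ is a positive solution on $\M\times(0,\infty)$ with $w\le V$, then $Y\le Z(V)+2\eta$ for $s\ge T$.
\end{lemma}

\begin{proof}
Let $J=[-m^2,V]$. We first show that if a polynomial $Q$ is positive on $J$, then
\be\label{pos}
Q(\pa_s)u>0\qquad\text{for }s\ge T(n,V,Q).
\ee
By \eqref{LY} with $\alpha=2$, every positive solution satisfies $w\ge-m^2-n/s$. Put $c_1=m^2+n+1$. By induction, $(\pa_s+c_1)^ku$ is a positive solution for $s\ge k$.

Suppose \eqref{pos} fails for $\M_j,u_j$ at points $(z_j,s_j)$ with $s_j\to\infty$. The functions $h_j(\sigma)=u_j(z_j,s_j+\sigma)/u_j(z_j,s_j)$ are locally uniformly bounded. On a compact interval, each derivative of $H_j=e^{c_1\sigma}h_j$ is positive for large $j$, so $H_j^{(k)}(\sigma)\le k!\,H_j(\sigma+1)$ by Taylor's formula. Hence a subsequence of $h_j$ converges in $C^\infty_{loc}(\R)$ to a function $h$ such that all derivatives of $e^{c_1\sigma}h$ are nonnegative. By Bernstein's theorem, $h=\int e^{\omega\sigma}d\nu(\omega)$ for a probability measure $\nu$. Since $-m^2\le h'/h\le V$ on $\R$, $\nu$ is supported in $J$. Thus $Q(\pa_\sigma)h(0)=\int Q\,d\nu>0$, a contradiction.

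In the rest of this proof $c$ and $C$ may depend on $n,V,\eta$, but not on $\e>0$. Choose polynomials $Q_i$, positive on $J$, and points $\omega_i\in J$, such that $\sum Q_i=1$ and $\sum Q_i(\omega)|\omega-\omega_i|<\e$ on $J$. The Bernstein basis of high degree on a larger interval, with its nodes projected to $J$, has these properties. Let $u_i=Q_i(\pa_s)u$, so that $u=\sum u_i$. Apply \eqref{pos} to $Q_i$, to $(m^2+V+1\pm\omega)Q_i$, and to $\e-\sum\pm(\omega-\omega_i)Q_i$ for all choices of signs. For $s\ge T_0(n,V,\e)$ we obtain
\[
u_i>0,\qquad |\pa_su_i|\le Cu_i,\qquad \sum|\pa_su_i-\omega_iu_i|\le\e u .
\]
Denote by $p_i,w_i,Y_i,L_i$ the objects associated with $u_i$. By \eqref{LY}, $p_i\le C$ for $s\ge T_0+1$.

Put $Z_1=Z(V)+\eta$. Fix $k\ge3$ so large that $r^2/(m+1/k)-m(r+V)\ge c>0$ for all $r\ge Z_1$. Let $X_i=(p_i^2-\omega_i-Z_1)^+$, and note that $X_i\le p_i^2$. Where $X_i>0$, let $-a$ be the second derivative of $\ln u_i$ in the direction of its gradient. Then $|\nb^2\ln u_i|^2\ge a^2+(Y_i-a)^2/m$ and $|\nb p_i^2|^2\ge4X_ia^2$. So \eqref{boch} gives
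\[
\begin{aligned}
L_iX_i^k&\le2kX_i^{k-1}\Big(mp_i^2-\frac{(Y_i-a)^2}m-(2k-1)a^2\Big)\\
&\le2kX_i^{k-1}\Big(mp_i^2-\frac{Y_i^2}{m+1/k}\Big)\le-cX_i^k+C|w_i-\omega_i| .
\end{aligned}
\]
In the last inequality we took $r=p_i^2-\omega_i=Y_i+w_i-\omega_i$. Thus $F=\sum u_iX_i^k$ satisfies $(\pa_s-\Delta)F\le-cF+C\e u$, and $F\le Cu$ at time $T_0+1$. By the maximum principle, $F\le C(e^{-c(s-T_0)}+\e)u$. The Cauchy-Schwarz inequality, used as in \cite{YZ}, and H\"older's inequality now give
\[
uY\le\sum u_iY_i\le(Z_1+\e)u+\sum u_iX_i\le\big(Z_1+\e+(F/u)^{1/k}\big)u .
\]
Choose $\e$ small and then $s$ large.
\end{proof}

It remains to bound $w$. Let $u$ be a positive solution with $u(z,1)=1$. By \eqref{har}, $u(\cdot,2)\ge c$ on $B(z,1)$. Let $\bar u(r,s)$ solve the heat equation on $\HH^n$ with fixed nonzero initial data which are radial, nonincreasing, supported in the unit ball and valued in $[0,1]$. As in \cite{CY}, the Laplacian comparison theorem shows that $\bar u(d(z,\cdot),s)$ is a subsolution on $\M$. Hence $u(\cdot,s')\ge c\,\bar u(D,s)$ whenever $s'\ge s+2$. By \cite{DM}, the heat kernel of $\HH^n$ at distance $r$ and time $s\ge1$ equals
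\[
\exp\Big(-\frac{(r+ms)^2}{4s}+O(\ln(2+r+s))\Big).
\]
Let $t=\tau'D$ with $\tau'<\tau$, and take $s=\min(t-3,D/m)$. We get $\Omega(1,t-1)\le tW(\tau')+o(D)$. So \eqref{w0} gives $w\le W(\tau')+o(1)$ at time $\tau'D$. This bound persists at later times, because $Lw=0$. Apply Lemma \ref{long} from time $\tau'D$ on, and let $\tau'\to\tau$. This proves \eqref{up}.

\medskip
\noindent{\bf Step 4. The upper bound in (b).}
Normalize the measure of $\M$ to have total mass one, and let $h(t)=\max G(\cdot,t,\cdot)$. This maximum is attained on the diagonal and is nonincreasing in $t$. We claim that
\be\label{mix}
h(C/\lambda)\le C .
\ee
If $\kappa D$ is bounded by a dimensional constant, the gradient bound in \eqref{rough} gives $h(D^2)\le C$, which suffices. So let $\kappa=1$, let $D$ be large, and put $T=e^{mD/2}\asymp1/\lambda$.

Suppose $t\ge D$ and $h(t)=G(x,t,x)\ge8$. The function $\phi=G(x,t,\cdot)/h(t)$ satisfies $\phi\le\phi(x)=1$ and $\int\phi=1/h(t)$. The eigenfunction expansion gives
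\[
|\Delta\phi|<\Lambda:=\frac{h(t/2)}{t\,h(t)},\qquad\text{and so}\qquad \int|\nb\phi|^2\le\frac\Lambda{h(t)} .
\]
By \eqref{rough}, there is a dimensional $r_0\in(0,1]$ such that $\phi$ varies by at most $1/8$ over a distance $r_0$.

We use the barrier of Abresch and Gromoll \cite{AG}. Given $z$ with $d=d(x,z)>r_0$, let
\[
k(r)=\Lambda\int_r^{d+1}\int_\rho^{d+1}\Big(\frac{\sinh\rho'}{\sinh\rho}\Big)^md\rho'\,d\rho .
\]
By Laplacian comparison, $1-\phi-k(d(z,\cdot))$ is strictly superharmonic on $\{r_0<d(z,\cdot)<d+1\}$. It is negative at $x$ and nonnegative on the outer boundary. So it is negative somewhere on the inner boundary, and
\[
1-\phi(z)\le1/8+k(r_0)\le1/8+C\Lambda e^{md}.
\]
Therefore $\phi\ge3/4$ on $B(x,R)$ for some $R\ge r_0$ with $e^{-mR}\le C\Lambda$.

The set $S=\{\phi\le1/4\}$ has measure at least $1/2$. Consider a minimizing ray from $x$ which first meets $S$ at $r_1$ and reaches the cut locus at $r_2$. Let $j(r)$ be the volume density along it. Since $j/\sinh^m$ is nonincreasing,
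\[
\int_R^{r_1}j^{-1}\int_{r_1}^{r_2}j\le\int_R^\infty\sinh^{-m}\int_0^D\sinh^m\le C\Lambda e^{mD}.
\]
Also $\frac14\le\int_R^{r_1}j^{-1}\int_R^{r_1}|\nb\phi|^2j$. Combining these and integrating over the rays,
\[
\frac12\le C\Lambda e^{mD}\int|\nb\phi|^2\le\frac{C\Lambda^2T^2}{h(t)} .
\]
For $H(t)=(t/T)^2h(t)$ this says $H(t)^3\le CH(t/2)^2$. Including the case $h(t)<8$, we have
\[
\ln^+H(t)\le C+\tfrac23\ln^+H(t/2),\qquad D\le t\le T .
\]
On $[D/2,D]$ we have $\ln^+H\le CD$ by \eqref{rough}. At least $cD$ halvings lead from $T$ to this interval. So $\ln h(T)\le C+(2/3)^{cD}CD\le C$, which is \eqref{mix}.

We return to general $\kappa$. By \eqref{mix}, the eigenfunction expansion and $\lambda_1(\M)\ge\lambda$,
\[
|G-1|\le Ce^{-\lambda t},\qquad |\pa_tG|\le C\lambda e^{-\lambda t}\qquad\text{for }t\ge C/\lambda .
\]
By superposition the same bounds hold for every positive solution $u$ of mean one. Applying \eqref{BE} to $u-1$ with $s=1/\lambda$, we get $|\nb u|^2\le C(\lambda+\kappa^2)e^{-2\lambda t}$ and $u\ge1/2$ for $t\ge C'/\lambda$. For these $t$, $Y\le C\kappa^2e^{-2\lambda t}+C\lambda e^{-\lambda t}$. For $t\le C'/\lambda$ we use \eqref{rough}.

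\medskip
\noindent{\bf Step 5. One-dimensional examples.}
Fix a smooth concave function $\varrho$ with $\varrho(s)=s$ for $s\le1/2$ and $\varrho(s)=1$ for $s\ge2$. Then $\Theta(a,b)=a\varrho(b/a)$ is a smoothed minimum of $a,b>0$. It is concave and homogeneous of degree one, with $\Theta_a,\Theta_b\ge0$ and $\Theta_a+\frac12\Theta_b\le1$. In particular, if two positive functions satisfy $\varphi''\le\kappa^2\varphi$, so does their smoothed minimum.

Let $\varphi>0$ be smooth on $[0,D]$ with $\varphi''\le\kappa^2\varphi$, and put $\mathcal L=\pa_r^2+m(\varphi'/\varphi)\pa_r$. Let $u$ solve the Neumann problem for $\pa_tu=\mathcal Lu$ with smooth data $u_0\ge0$, $u_0\not\equiv0$. We claim that
\be\label{1d}
-\mathcal L\ln u(r,t)\le\Phi(\kappa,D,t).
\ee
Indeed, let $\varphi_\e=\Theta(\frac D\pi\sin\frac{\pi r}D,\e\varphi)$. For small $\e$ we have $\varphi_\e''\le\kappa^2\varphi_\e$ and $|\varphi_\e'|\le1$. So $dr^2+\varphi_\e^2g_{S^m}$ is a smooth metric on $S^n$ with sectional curvature at least $-\kappa^2$. Its diameter is $D$, as one sees by joining two points through a pole. Moreover $\varphi_\e/\e\le\varphi$, with equality on intervals exhausting $(0,D)$. The solutions $u_\e$ of the heat equation with data $u_0(r)$ are radial and bounded, and $\int|\pa_ru_\e|^2(\varphi_\e/\e)^mdr$ is bounded. Hence every limit of $u_\e$ is the unique weak solution $u$ of the Neumann problem. The convergence is smooth in the interior, and \eqref{1d} follows.

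{\it Long times.} Translate the interval to $[-D/2,D/2]$, and take $\varphi=\cosh\kappa r$ and $u=1+e^{-\lambda t}\phi_1$. Evaluating \eqref{1d} at $r=0$ and at $r=D/2$, and using \eqref{phi1}, we get
\be\label{low1}
\Phi\ge c(\kappa^2+D^{-2})e^{-2\lambda t},\qquad \Phi\ge\tfrac12\lambda e^{-\lambda t}.
\ee
Now let $\kappa=1$, $D\to\infty$ and $\lambda t\to0$. By \eqref{model}, \eqref{lam} and \eqref{phi1}, $u(\cdot,t)$ converges in $C^2_{loc}$ to a positive multiple of $U(r)=\int_{-\infty}^r\cosh^{-m}$. We have $-\mathcal L\ln U=(U'/U)^2\to m^2$ as $r\to-\infty$. Thus
\be\label{low2}
\liminf\Phi(1,D,t)\ge m^2\qquad\text{as }D\to\infty,\ \lambda t\to0 .
\ee

{\it Short times.} Scale so that $D=1$, and consider parameters with $\delta^2=(1+\kappa)t\to0$. Take $\varphi=\sinh\kappa(r+\eta)$ with $\eta$ small. Let $u_0$ be nonincreasing, equal to $1$ on $[0,\eta/2]$ and to $0$ on $[\eta,1]$. Then $u$ is nonincreasing in $r$, so $u(0,s)$ is at least the weighted mean of $u_0$, which exceeds $e^{-C_\eta(1+\kappa)}$. Inequality \eqref{har2} holds for $u$ by approximation. Used between the times $\delta^2t$ and $t$, it gives $-4t\ln u(r,t)\le r^2+o(1)$. On the other hand, for each $\sigma>0$,
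\[
u(r,s)\le e^{\sigma^2s}\frac{\cosh\sigma(1-r)}{\cosh\sigma(1-\eta)},
\]
since the right side is a supersolution. The choice $\sigma=(r-\eta)/2t$ gives $-4t\ln u(r,t)\ge(r-\eta)^2-o(1)$ for $r>\eta$.

Letting $\eta\to0$ slowly, we find that $F=-4t\ln u(\cdot,t)\to r^2$ uniformly on $[\frac12,1]$. On this interval the drift $H=m\kappa\coth\kappa(r+\eta)$ satisfies $H+|H'|\le C(1+\kappa)\le CA$. Test \eqref{1d} against $0\le\zeta\in C_c^\infty(\frac12,1)$ with $\int\zeta=1$:
\[
4t\Phi\ge\int F\big(\zeta''-(H\zeta)'\big)=\int(2+2rH)\zeta-o(A).
\]
Finally move the support of $\zeta$ towards $r=1$, and use $\xi(\kappa r)\ge r\xi(\kappa)$ for $r\le1$. We conclude that
\be\label{low3}
\liminf_{\delta\to0}\,2t\Phi/A\ge1 .
\ee

\medskip
\noindent{\bf Step 6. The wheel.}
We prove that, for each $\tau>0$,
\be\label{low4}
\liminf_{D\to\infty}\Phi(1,D,\tau D)\ge Z(W(\tau)).
\ee
Fix $\e>0$ and $\sigma>0$ with $\sigma^2<W(\tau)$. Put $t=\tau D$, and let $\mu>m$ solve $\mu^2-m\mu=\sigma^2$, so that $m\mu=Z(\sigma^2)$. For large $D$ we construct a closed manifold with sectional curvature at least $-(1+\e)^2$ and diameter at most $(1+\e)D$, and a positive solution with $\max Y(\cdot,t)\ge m\mu-o(1)$. Multiplying distances by $1+\e$, and then letting $\e\to0$ and $\sigma^2\to W(\tau)$, gives \eqref{low4}. In this step the constants may depend on everything except $D$.

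Since $\tau W(\tau)=\sup_{a>m}\,[a-\tau(a^2-ma)]$, we can fix $a>m$, $\omega>a^2-ma$ and $c_0>0$ such that
\be\label{choice}
a-\omega\tau=\sigma^2\tau+c_0 .
\ee
Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ near $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$.

{\it Spokes.} Let $z$ be the Fermi coordinate along a geodesic of $\HH^n$, and $\rho$ the distance to it. The function $e^z/\cosh\rho$ is the height in a half-space model, so its $a$-th power solves $\Delta\phi=(a^2-ma)\phi$. Also $\Delta e^{az}=a^2e^{az}\cosh^{-2}\rho$. Put $\chi=\zeta(\rho_0+1-\rho)\cosh^{-a}\rho+c_1$. Choosing first $c_1>0$ small and then $\rho_0$ large, we obtain
\be\label{spoke}
\Delta(\chi e^{az})<\omega\chi e^{az}.
\ee
To close up the cross-section, consider in the Klein model of $\HH^{n+1}$ the ellipsoid
\[
x_1^2+\frac{x_2^2+\dots+x_n^2}{a_1^2}+\frac{x_{n+1}^2}{a_2^2}=1,\qquad a_1=\tanh(\rho_0+2),\quad 0<a_2<a_1.
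\]
It is convex, so its curvature is at least $-1$ by the Gauss equation. It is invariant under hyperbolic translations along the $x_1$-axis. Its metric has the form $\cosh^2\!\rho\,dz^2+g_\Sigma$ on $\R\times S^m$, where $\rho$ is the distance to that axis in $\HH^{n+1}$. As $a_2\to0$, the part $\{\rho\le\rho_0+1\}$ converges smoothly to two copies of the corresponding tube in $\HH^n$. On the remaining part $\chi=c_1$, and the formula for $\Delta e^{az}$ is still valid. So \eqref{spoke} holds on the ellipsoid for small $a_2$. We also require $\min\cosh\rho\le1+\e/4$. A {\it spoke} is the part $0\le z\le D/2$.

{\it The funnel.} Let $R=\e_1D$, where $\e_1=\min(\e/16,c_0/\mu)$. The {\it funnel} is the disc with metric $dr^2+\varphi^2g_{S^m}$, $0\le r\le2R$, where $\varphi=\Theta(\sinh(2R-r),e^r)$. We have $\varphi=e^r$ for $r\le R-1$. Everywhere $\varphi''\le\varphi$ and $|\varphi'|\le\varphi+1$, and $\varphi\to\infty$ on the region of smoothing. So the curvature is at least $-1-o(1)$.

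{\it Assembly.} Fix $N$ with $l:=2\sigma t/N\le\e D/4$. Take compact connected junctions $O,V_0,\dots,V_N$. Join $V_{i-1}$ to $V_i$ by a round cylinder $[0,l]\times S^m$. Join the hub $O$ to each $V_i$ by a spoke, with $z=0$ at $O$. Attach the funnel to $V_N$.

The junctions can be chosen independent of $D$, with curvature at least $-(1+\e)^2$. To see this, start from any manifold with the required number of round cylindrical ends, scaled so that its curvature is at least $-1$. A round cylinder is joined to any other round cylinder, and to the spoke metric, by a smooth path of $z$-invariant metrics of curvature at least $-1$; for the spoke, decrease $a_1$ to $a_2$. Traversing such a path slowly in $z$ changes the curvature arbitrarily little. For the funnel, let the logarithmic derivative of the radius increase slowly from $0$ to $1$.

Every point of the resulting manifold $\M$ lies within $(1+\e/4)D/2+l/2+2R+C$ of $O$. So the diameter is at most $(1+\e)D$ for large $D$. Let $u$ solve the heat equation with fixed nonzero data $0\le u_0\le1$ supported in $V_0$.

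{\it An upper bound for $u$.} For suitable constants $C_1,C_2$, the function
\[
\min\big\{1,\ C_2e^{-aD/2}(C_1+\zeta(z)\chi e^{az})\big\}
\]
on a spoke satisfies $\Delta\phi\le\omega\phi$ weakly, by \eqref{spoke}. It equals $\vartheta=C_1C_2e^{-aD/2}$ near $z=0$ and $1$ near $z=D/2$. Use it on every spoke and extend it by constants to a function $\beta_1$ on $\M$. Define $\beta_2$ in the same way with the spokes reversed. Thus $\beta_2=1$ on $O$, and $\beta_2=\vartheta$ outside $O$ and the spokes.

On $\M\setminus O$ let $\beta_3$ be the continuous function which equals $\cosh^{-i}(\sigma l)$ on $V_i$ and its spoke, is constant on the funnel, and is a multiple of $\cosh\sigma(l-r)$ on each cylinder. Its corners are concave, so $\Delta\beta_3\le\sigma^2\beta_3$ weakly.

The maximum principle gives $u\le e^{\omega s}\beta_1$ on $\M$, and hence $u\le\vartheta e^{\omega s}$ on $O$. A second application gives $u\le\vartheta e^{\omega s}\beta_2+e^{\sigma^2s}\beta_3$ on $\M\setminus O$. By \eqref{choice},
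\[
u\le Ce^{-\sigma^2t}\big(e^{-c_0D}+e^{\sigma^2(s-t)}\big)\qquad\text{on }V_N\times[0,t].
\]
On the funnel, $\beta_4=\zeta(R-1-r)e^{-\mu r}+C_3e^{-\mu R}$ satisfies $\Delta\beta_4\le\sigma^2\beta_4$ if $C_3$ is large. A third application gives $u\le Ce^{-\sigma^2t}(e^{-c_0D}+e^{\sigma^2(s-t)}\beta_4)$ there. As $\mu R\le c_0D$,
\be\label{far}
\ln u(\cdot,t)\le-\sigma^2t-\mu R+C\qquad\text{on the section }r=R-1 .
\ee

{\it A lower bound for $u$.} By the method of images, the Dirichlet heat kernel of $[0,l]$ at time $t/N-3$, between points of $[1,2]$ and of $[l-2,l-1]$, equals $\exp(-\sigma^2t/N+O(\ln D))$. At time $1$ we have $u\ge c$ within distance $2$ of $V_0$. We compare $u$ with this Dirichlet kernel on each cylinder in turn, and cross each junction in bounded time by \eqref{har}. This yields
\be\label{near}
\ln u(\cdot,t)\ge-\sigma^2t-C\ln D\qquad\text{on the section $r=0$ of the funnel.}
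\ee

Let $\bar f(r)$ be the mean of $\ln u(\cdot,t)$ over a section of the funnel, and let $Y_*=\max Y(\cdot,t)\ge0$. Then $\bar f''+m\bar f'\ge-Y_*$ on $[0,R-1]$, and $|\bar f'(0)|\le C$ by \eqref{rough}. Hence $-\bar f'\le Y_*/m+Ce^{-mr}$. Integrating and using \eqref{far} and \eqref{near}, we get $\mu R-C\ln D\le Y_*R/m+C$. So $Y_*\ge m\mu-o(1)$, and \eqref{low4} is proved.

\medskip
\noindent{\bf Step 7. Conclusion.}
For (a), it suffices to show that any sequence of parameters with $\lambda t\to0$ has a subsequence along which $\Phi/\Psi\to1$.

Suppose that $\delta\to0$ along a subsequence. Then $\kappa^2\le C\delta^2A/t$ and $\Psi=A/2t+O(\kappa^2)$. The assertion follows from (c) and \eqref{low3}.

Otherwise $\delta$ is bounded below, and \eqref{lam} forces $\kappa D\to\infty$. Scale so that $\kappa=1$, and pass to a subsequence with $t/D\to\tau\in(0,\infty]$. Then $\Psi\to Z(W(\tau))$, where $W(\infty)=0$. Since $\Phi$ is monotone in $t$ and $W$ is continuous, \eqref{up} gives $\limsup\Phi\le Z(W(\tau))$. The reverse inequality follows from \eqref{low4} if $\tau<\infty$, and from \eqref{low2} if $\tau=\infty$. This proves (a).

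Only the lower bound in (b) remains. For $\lambda t\le c(n,1/2)$ it follows from (a), since then $\lambda\le C\Psi$. For larger $t$, \eqref{lam} gives $(1+\kappa D)/t\le C(\kappa^2+D^{-2})$, and \eqref{low1} applies. The theorem is proved. \qed

\begin{remark}
All the examples in Steps 5 and 6 have a lower bound on the sectional curvature. So the theorem is unchanged if, in the definition of $\Phi$, one requires the sectional curvature to be at least $-\kappa^2$.

Two points are left open. When $\lambda t$ is not small, we have determined $\Phi$ only up to dimensional constants. We also do not know whether the logarithm in (c) can be removed.
\end{remark}

\end{document}
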